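\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title[Area law for gapped Coulomb chains]{An area law for gapped Coulomb
chains, and the optimal decay condition for conserved multipole moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the entanglement area law for gapped chains of lattice electrons
with the unscreened Coulomb interaction. For example, let
\[
H=\sum_{x=1}^{n}h_{x}+\sum_{x=1}^{n}v(x)\,q_{x}
+\sum_{1\leq x<y\leq n}\frac{q_{x}q_{y}}{|x-y|},
\]
where $q_{x}$ is the number of electrons at $x$, and the terms $h_{x}$ are
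uniformly bounded, have finite range and conserve the number of electrons.
If, at a given number of electrons, the ground state is unique and has
spectral gap $\gamma$, then its entanglement entropy across every cut is
bounded by a polynomial in $1/\gamma$, \emph{independently} of the length
$n$ and of the external potential $v$. The same holds for interactions
$\pm|x-y|^{-\alpha}$ with any $\alpha>-1$.

We deduce this from a theorem on chains that conserve the first $\kappa$
multipole moments of a charge. Only the difference of order $\kappa$ in each
variable of the pair potential is required to be smooth and to decay, at a
rate $|x-y|^{-\beta}$ with $\beta>1$. This condition is optimal: when
$\beta=1$ there are uniformly gapped chains with entropy at least a multiple
of $\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a quantum chain whose ground state is separated by a gap from the rest
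of the spectrum, a basic problem is to decide whether the entanglement
between the left and right parts of the chain stays bounded as the length
grows. Such a bound is called an \emph{area law}, and it is the usual
explanation for the success of White's density matrix renormalization group
\cite{Whi}. For interactions of finite range the area law was proved by
Hastings \cite{Has}. A second proof, with polynomial dependence on the gap,
was found by Arad, Kitaev, Landau and Vazirani \cite{ArKiLaVa}, using the
approximate ground state projections of \cite{ArLaVa}.

For pair interactions of size $|x-y|^{-\alpha}$, Kuwahara and Saito
\cite{KuSa} proved the area law when $\alpha>2$; see also Liu, Yi, Zhou and
Zou \cite{LiYiZhZo}. This is the range in which the total coupling across a
cut,
\begin{equation}
\sum_{x\leq c<y}\frac{1}{|x-y|^{\alpha}},  \label{cross}
\end{equation}
is bounded. Slower decay has been treated in the presence of special
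structure. Abrahamsen, Tong, Bao, Su and Wiebe \cite{AbToBaSuWi} considered
one dimensional gauge theories, in which a linear potential is mediated by an
electric field with a \emph{local} energy. Kim and Kuwahara \cite{KiKu1}
considered fully connected models whose couplings are scaled down with the
size of the system; see also \cite{KiKu2}.

These results leave open the case of electrons interacting by Coulomb's law,
$\alpha=1$. Here the couplings are not summable even at a single site, and
at the middle cut the sum (\ref{cross}) is comparable to the length of the
chain. Nevertheless matrix product states are used with success for such
systems, see e.g. \cite{HaCaCh} and \cite{YaCo}. Some caution is suggested by
the computations of Koffel, Lewenstein and Tagliacozzo \cite{KoLeTa}, who
found logarithmic growth of the entropy in a gapped Ising chain with
nonsummable couplings.

The Coulomb chain has a feature that this Ising chain lacks, namely that its
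long range force acts on a \emph{conserved} charge. The fluctuations of a
conserved charge have a vanishing moment, and against a smooth kernel each
vanishing moment gains one power of decay in each variable. In this paper we
consider chains that are

\begin{itemize}
\item \emph{gapped} within one sector of the conserved quantities,

\item and coupled at long range through a \emph{smooth} kernel acting on
commuting charges,
\end{itemize}
and we obtain the following results.

\begin{enumerate}
\item We prove the area law whenever the kernel, after one difference has
been taken in each variable for each conserved moment, decays with an
exponent $\beta>1$. For a power law and $\kappa$ conserved moments this is
the range $\alpha>1-2\kappa$. See Theorem \ref{main} and Corollary
\ref{power}.

\item We deduce the area law for lattice electrons with Coulomb interaction
on any structure in $\mathbb{R}^{3}$ that is periodic along a line, in an
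arbitrary external potential. See Theorem \ref{Coulomb}.

\item We show for every $\kappa\geq 1$ that the area law can fail when
$\beta=1$. See Theorem \ref{sharp}.
\end{enumerate}

\subsection{Discussion of methodology}

The arguments in \cite{ArKiLaVa} and \cite{KuSa} truncate the Hamiltonian to
an operator of controlled norm, and then apply a Chebyshev polynomial to it.
The truncation relies on bounded interactions across cuts, which we do not
have. We work instead with quadratic forms and ground state expectations, and
the energy is never truncated.

\begin{enumerate}
\item First we sum by parts, so that the interaction is expressed through the
iterated partial sums of the charges, which we call heights. The gap implies
that the sum of the heights over an interval $I$ has variance $O(|I|)$. For
one conserved moment this is a local form of the sum rule bound on
polarization fluctuations in an insulator \cite{SoWiMa}; see also
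\cite{KuArAmVe}.

\item Second, we write the kernel as a superposition of products of
indicators of intervals. This dominates the interaction across $m$ well
separated cuts by a positive operator $G$ that does not couple the two sides
of any of these cuts, and has expectation $O(m)$.

\item Third, we add a small multiple of $G/m$ to the Hamiltonian. This moves
the ground state only slightly, and it allows us to discard all terms that
cross more than one cut. It also gives an associated Birman--Schwinger
operator a gap of order $1/m$. We apply the Chebyshev polynomial to that
operator. The pigeonholing over cuts is taken from \cite{ArKiLaVa}, and the
resolvents that appear are approximated by sums of exponentials, as in
Stenger \cite{Ste} and Grasedyck \cite{Gra}.

\item Finally, the resulting bound on the median of the entanglement spectrum
is converted into a bound on its mean by a variance estimate. This estimate
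is related to the bounds on entanglement spread of Anshu, Harrow and
Soleimanifar \cite{AnHaSo}.
\end{enumerate}

\section{Gapped chains with conserved charges and long range interactions}

Let $\HH=(\mathbb{C}^{d})^{\otimes n}$, with factors indexed by the sites
$1\leq x\leq n$. All intervals are intervals of integers. We fix a range
$R\geq 1$ and a constant $C_{0}$.

\subsection{Conditions on charges and kernels}

\subsubsection{Charges, moments and sectors}

At each site $x$ we are given commuting self-adjoint operators
$q_{x}^{1},\dots,q_{x}^{k}$ of norm at most $C_{0}$, called \emph{charges}.
To the species $a$ we attach an integer $\kappa_{a}\geq 0$, and we call
\[
Q^{a,j}\equiv\sum_{x=1}^{n}x^{j}q_{x}^{a},\qquad 1\leq a\leq k,\quad
0\leq j<\kappa_{a},
\]
the \emph{conserved moments}. A species with $\kappa_{a}=0$ is not required
to be conserved at all. A \emph{sector} $\HH_{0}$ is a nonzero joint
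eigenspace of the conserved moments. We fix a product basis of $\HH$ in which
all charges are diagonal. Every sector is spanned by a subset of this basis.

\subsubsection{Standard kernels}

Let $V^{ab}:\mathbb{Z}\times\mathbb{Z}\rightarrow\mathbb{R}$ satisfy
$V^{ab}(x,y)=V^{ba}(y,x)$. Write $\nabla f(x)=f(x+1)-f(x)$, and let
$\nabla_{1},\nabla_{2}$ denote this difference in the first and second
variables.

\begin{definition}
The kernel $V=(V^{ab})$ is $\beta$\emph{-standard} if the \emph{reduced
kernels}
\[
K^{ab}\equiv(-1)^{\kappa_{a}+\kappa_{b}}\,
\nabla_{1}^{\kappa_{a}}\nabla_{2}^{\kappa_{b}}V^{ab}
\]
satisfy, for all $x,y\in\mathbb{Z}$,
\begin{equation}
|K^{ab}(x,y)|\leq\frac{C_{0}}{(1+|x-y|)^{\beta}},\qquad
|\nabla_{1}\nabla_{2}K^{ab}(x,y)|\leq\frac{C_{0}}{(1+|x-y|)^{\beta+2}}.
\label{standard}
\end{equation}
\end{definition}

We assume neither positivity nor translation invariance of $V$, and $V$ itself
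may grow.

\subsection{The Hamiltonian and the gap condition}

We consider
\begin{equation}
H=\sum_{x=1}^{n}h_{x}+\sum_{x=1}^{n}v_{x}
+\sum_{a,b=1}^{k}\sum_{x,y=1}^{n}V^{ab}(x,y)\,q_{x}^{a}q_{y}^{b}.
\label{Ham}
\end{equation}
Here $h_{x}$ is self-adjoint, is supported in $[x,x+R]\cap[1,n]$, has norm at
most $C_{0}$, and commutes with all the conserved moments. The operator
$v_{x}$ is self-adjoint, is supported at $x$ and commutes with the charges.
We impose \textbf{no} bound on its norm.

The operator $H$ preserves each sector. We say that a unit vector
$\Omega\in\HH_{0}$ is a \emph{ground state with gap} $\gamma\in(0,1]$
\emph{in} $\HH_{0}$ if, for some real $E$,
\begin{equation}
H\Omega=E\Omega\quad\text{and}\quad
H-E\geq\gamma\,(1-\Omega\Omega^{\ast})\ \text{ on }\HH_{0},  \label{gap}
\end{equation}
where $\Omega\Omega^{\ast}$ is the projection onto $\Omega$. Nothing is
assumed about the other sectors. We write
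$\langle A\rangle=\langle\Omega,A\Omega\rangle$.

\subsection{Entanglement entropy}

The \emph{cut} $c$, where $1\leq c<n$, separates the sites $[1,c]$ from the
sites $[c+1,n]$. If
\begin{equation}
\Omega=\sum_{i}\sqrt{\lambda_{i}}\;e_{i}\otimes f_{i},\qquad
\lambda_{1}\geq\lambda_{2}\geq\dots>0,  \label{Schmidt}
\end{equation}
is a Schmidt decomposition at $c$, then the entanglement entropy is
$S_{c}(\Omega)\equiv-\sum_{i}\lambda_{i}\log\lambda_{i}$. Unless otherwise
stated, constants denoted by $C,C_{1},C_{2},\dots$ depend only on $d$, $k$,
$R$, $C_{0}$, $\beta$ and $\max_{a}\kappa_{a}$.

\section{The three main theorems}

Our general area law is as follows.

\begin{theorem}
\label{main}Suppose that $H$ is given by (\ref{Ham}) with a $\beta$-standard
kernel, where $\beta>1$, and that $\Omega$ is a ground state with gap
$\gamma$ in some sector. Then for every cut $c$,
\[
S_{c}(\Omega)\leq C\gamma^{-\theta},
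\]
where $\theta$ depends only on $\beta$. In particular the bound is
independent of $n$, of the sector, and of the operators $v_{x}$.
\end{theorem}

By subadditivity, the entropy of any interval is at most twice this bound.

\begin{corollary}
\label{power}Suppose there is one species of charge, with $\kappa\geq 1$
conserved moments, and that $V(x,y)=J|x-y|^{-\alpha}$ for $x\neq y$, where
$J\in\mathbb{R}$. If $\alpha>1-2\kappa$, then the conclusion of Theorem
\ref{main} holds, with constants depending also on $J$ and $\alpha$.
\end{corollary}

Indeed, the diagonal values of $V$ can be absorbed in the $v_{x}$, and the
mean value theorem then gives (\ref{standard}) with $\beta=\alpha+2\kappa$.

\subsection{The area law for Coulomb chains}

Fix vectors $\mathbf{e}\neq 0$ and $\mathbf{r}_{1},\dots,\mathbf{r}_{k}$ in
$\mathbb{R}^{3}$. Consider $n$ cells, each carrying $k$ fermionic modes, where
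the mode $a$ of the cell $x$ is located at
$\mathbf{r}_{x,a}=x\mathbf{e}+\mathbf{r}_{a}$ and has number operator
$n_{x,a}$. The $\mathbf{r}_{a}$ need not be distinct, so spin is allowed. Let
\begin{equation}
H=\sum_{x}h_{x}+\sum_{x,a}v(x,a)\,n_{x,a}
+\frac{1}{2}\sum_{x,a}\sum_{y,b}
U(\mathbf{r}_{x,a}-\mathbf{r}_{y,b})\,n_{x,a}n_{y,b},  \label{electrons}
\end{equation}
where the $v(x,a)$ are arbitrary real numbers, and $h_{x}$ is a self-adjoint,
number conserving polynomial in the creation and annihilation operators of
the cells in $[x,x+R]$, of norm at most $C_{0}$.

\begin{theorem}
\label{Coulomb}Suppose that $U\in C^{4}(\mathbb{R}^{3})$ is real and even, and
that for some $\alpha>-1$ its derivatives of orders two and four satisfy
\begin{equation}
|D^{j}U(\mathbf{r})|\leq C_{0}(1+|\mathbf{r}|)^{-\alpha-j},\qquad j=2,4.
\label{U}
\end{equation}
Let $\Omega$ be a ground state of (\ref{electrons}) with gap $\gamma$ in the
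subspace with a given number of particles. Then
$S_{c}(\Omega)\leq C\gamma^{-\theta}$ for every cut $c$, where $\theta$ depends
only on $\alpha$, and $C$ depends only on $k$, $R$, $C_{0}$, $\alpha$,
$\mathbf{e}$ and the $\mathbf{r}_{a}$.
\end{theorem}

The Coulomb interaction is the case $\alpha=1$. The nonzero distances between
modes are bounded below, so we may take a smooth $U$ that equals
$1/|\mathbf{r}|$ at all of them. The interaction of two modes at the same
point is a Hubbard term, which can be placed in $h_{x}$, and the attraction of
the nuclei is part of $v$. Thus Theorem \ref{Coulomb} applies to Hubbard
chains with $1/|x-y|$ repulsion, and to the Pariser--Parr--Pople models of
polymers, ribbons and tubes, whenever they satisfy (\ref{gap}).

\subsection{Optimality of the decay condition}

\begin{theorem}
\label{sharp}For every $\kappa\geq 1$ there are constants $R$, $C_{0}$ and
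$\eta>0$ with the following property. For arbitrarily large $n$ there is a
Hamiltonian (\ref{Ham}) on $n$ qubits, with one species of charge, $\kappa$
conserved moments and a $1$-standard kernel, that has a unique ground state
$\Omega$ with gap $\frac{1}{2}$ on all of $\HH$, and
\[
S_{n/2}(\Omega)\geq\eta\log n.
\]
\end{theorem}

\begin{remark}
Theorem \ref{sharp} concerns the class of standard kernels, and not each
individual power law. For example, when $\kappa=1$ the linear potential
$V(x,y)=-|x-y|$ has $\alpha=-1$. But its reduced kernel is
$2\cdot\mathbf{1}_{\{x=y\}}$, and so Theorem \ref{main} applies to it. This is
the gauge theory situation mentioned in the introduction.
\end{remark}

\section{Preliminaries}

From here through Section \ref{proof main} we assume the hypotheses of Theorem
\ref{main}, and we set
\begin{equation}
\delta\equiv\min\Big\{1,\frac{\beta-1}{2}\Big\},\qquad
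\nu\equiv\Big\lceil\frac{3}{\delta}\Big\rceil.  \label{delta}
\end{equation}

\subsection{Schmidt ranks in a sector}

Fix a cut $c$. Each conserved moment is the sum of a left part and a right
part. Hence $\HH_{0}$ is a direct sum of spaces
$\HH_{\mu}^{-}\otimes\HH_{\mu}^{+}$, indexed by the joint eigenvalues $\mu$ of
the left parts. The spaces $\HH_{\mu}^{-}$ are mutually orthogonal, and so are
the spaces $\HH_{\mu}^{+}$. Decomposing in each summand, we see that
\emph{every vector of }$\HH_{0}$\emph{ has a Schmidt decomposition whose terms
lie in }$\HH_{0}$. We always use such a decomposition.

\begin{definition}
Let $X$ be an operator from $\HH_{0}$ to itself. We let $\rk_{c}X$ be the least
$r$ such that $X$ agrees on $\HH_{0}$ with a sum
$\sum_{j=1}^{r}A_{j}\otimes B_{j}$, where the $A_{j}$ act to the left of $c$
and the $B_{j}$ act to the right. We say that $X$ \emph{splits at} $c$ if it
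agrees on $\HH_{0}$ with an operator $A\otimes 1+1\otimes B$.
\end{definition}

The individual terms need not preserve $\HH_{0}$. The function $\rk_{c}$ is
subadditive and submultiplicative, and $X$ maps a product vector of $\HH_{0}$
to a vector of Schmidt rank at most $\rk_{c}X$. Expanding in matrix units on
the sites between two cuts gives
\begin{equation}
\rk_{c}X\leq d^{\,2|c-c^{\prime}|}\rk_{c^{\prime}}X.  \label{move}
\end{equation}
If $X$ splits as above, then $e^{X}$ agrees on $\HH_{0}$ with
$e^{A}\otimes e^{B}$.

\subsection{Heights and summation by parts}

Set $\widetilde{q}_{x}^{\,a}=q_{x}^{a}-\langle q_{x}^{a}\rangle$ for
$1\leq x\leq n$, and $\widetilde{q}_{x}^{\,a}=0$ for other $x$. The
\emph{heights} $p_{x}^{a}$ are the $\kappa_{a}$-fold partial sums of this
sequence. Thus $p_{x}^{a}=\widetilde{q}_{x}^{\,a}$ if $\kappa_{a}=0$, and
otherwise
\begin{equation}
p_{x}^{a}=\sum_{y\leq x}\pi_{a}(x-y)\,\widetilde{q}_{y}^{\,a},\qquad
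\pi_{a}(t)\equiv\binom{t+\kappa_{a}-1}{\kappa_{a}-1}.  \label{left}
\end{equation}
Here $\pi_{a}$ is a polynomial of degree $\kappa_{a}-1$. The moments of
$\widetilde{q}^{\,a}$ of order less than $\kappa_{a}$ vanish on $\HH_{0}$, and so
for $\kappa_{a}\geq 1$ we also have
\begin{equation}
p_{x}^{a}=-\sum_{y>x}\pi_{a}(x-y)\,\widetilde{q}_{y}^{\,a}\qquad\text{on }\HH_{0}.
\label{right}
\end{equation}
The heights are diagonal, they have expectation zero, and they vanish on
$\HH_{0}$ for $x\notin[1,n]$. Formulas (\ref{left}) and (\ref{right}) give the
following property, which we use repeatedly.

\begin{description}
\item[Locality of heights] A function of the heights $p_{x}^{a}$ with $x\leq c$
acts to the left of $c$. A function of the heights $p_{x}^{a}$ with $x>c$
agrees on $\HH_{0}$ with an operator acting to the right of $c$.
\end{description}

Summation by parts gives
$\sum_{x}f(x)\widetilde{q}_{x}^{\,a}
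=(-1)^{\kappa_{a}}\sum_{x}\nabla^{\kappa_{a}}f(x)\,p_{x}^{a}$ on $\HH_{0}$, for
any function $f$ on $\mathbb{Z}$. We substitute
$q=\widetilde{q}+\langle q\rangle$ in (\ref{Ham}) and apply this identity in
both variables. The result is
\begin{equation}
H=\sum_{x}h_{x}+\sum_{x}u_{x}
+\sum_{a,b}\sum_{x,y=1}^{n}K^{ab}(x,y)\,p_{x}^{a}p_{y}^{b}
\qquad\text{on }\HH_{0},  \label{reduced}
\end{equation}
where the single site operators $u_{x}$ collect the $v_{x}$, the linear terms
and the constant. They commute with the charges and split at every cut.

\subsection{Necessity of an interval testing condition}

For any self-adjoint $A$ on $\HH_{0}$, the gap condition (\ref{gap}) gives
\begin{equation}
\gamma\big(\Vert A\Omega\Vert^{2}-\langle A\rangle^{2}\big)
\leq\langle A\Omega,(H-E)A\Omega\rangle
=\tfrac{1}{2}\big\langle[A,[H,A]]\big\rangle.  \label{sum rule}
\end{equation}
For an interval $I\subset[1,n]$ set $p^{a}(I)\equiv\sum_{x\in I}p_{x}^{a}$.

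\begin{lemma}
\label{testing}For all intervals $I$, sites $x$ and species $a$,
\[
\big\langle p^{a}(I)^{2}\big\rangle\leq C\gamma^{-1}|I|
\qquad\text{and}\qquad
\big\langle(p_{x}^{a})^{4}\big\rangle\leq C\gamma^{-2}.
\]
\end{lemma}

\begin{proof}
Let $A=p^{a}(I)$ and $D=[A,[H,A]]$. Since $A$ commutes with the last two sums
in (\ref{Ham}), we have $D=\sum_{x}[A,[h_{x},A]]$.

We claim that $p_{y}^{a}$ commutes with $h_{x}$ when $y\notin[x,x+R]$. If
$\kappa_{a}=0$ or $y<x$, the supports are disjoint. If $\kappa_{a}\geq 1$ and
$y>x+R$, then $p_{y}^{a}$ differs from a linear combination of conserved
moments by an operator supported to the right of $y$, and the claim follows
again. When $y\in[x,x+R]$, the height $p_{y}^{a}$ is the sum of a diagonal
operator supported to the left of $x$ and a diagonal operator of norm at most
$C$.

Thus $A=A_{x}+A_{x}^{\prime}$, where both terms are diagonal, $A_{x}^{\prime}$
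commutes with $h_{x}$, $\Vert A_{x}\Vert\leq C$, and $A_{x}=0$ unless $[x,x+R]$
meets $I$. It follows that $[A,[h_{x},A]]=[A_{x},[h_{x},A_{x}]]$, and so
$\Vert D\Vert\leq C|I|$. As $\langle A\rangle=0$, the first estimate follows
from (\ref{sum rule}).

Next we have $[A^{2},[H,A^{2}]]=A^{2}D+2ADA+DA^{2}$. Since
$\langle A^{2}\rangle\leq\Vert A^{2}\Omega\Vert$, the expectation of this
operator is at most $4\Vert D\Vert\Vert A^{2}\Omega\Vert$. Applying
(\ref{sum rule}) to $A^{2}$ therefore gives
\[
\Vert A^{2}\Omega\Vert\leq\langle A^{2}\rangle+2\gamma^{-1}\Vert D\Vert
\leq C\gamma^{-1}|I|.
\]
The second estimate is the case $I=\{x\}$.
\end{proof}

\section{Controlling the interaction by testing over intervals}

\subsection{Decomposition into indicators}

Lemma \ref{testing} controls the heights only against indicators of
intervals. We pass to the kernel by writing it as a superposition of
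indicators, a device used in \cite[Section 5]{Saw} to pass from indicators to
polynomials.

For an interval $B\subset[1,n]$ and $i\geq 1$, let $B^{i,-}$ and $B^{i,+}$
consist of the first and the last $\min\{i,|B|\}$ sites of $B$ respectively.
Define the nonnegative diagonal operator
\[
G_{B}\equiv\sum_{a}\sum_{i=1}^{\infty}i^{-2-\delta}
\Big(p^{a}(B^{i,-})^{2}+p^{a}(B^{i,+})^{2}\Big).
\]
By Lemma \ref{testing},
\begin{equation}
\langle G_{B}\rangle\leq C\gamma^{-1},  \label{GB}
\end{equation}
whatever the length of $B$. If $B^{\prime}$ is an interval to the right of $B$,
the interaction between them in (\ref{reduced}) is
\[
W(B,B^{\prime})\equiv 2\sum_{a,b}\sum_{x\in B}\sum_{y\in B^{\prime}}
K^{ab}(x,y)\,p_{x}^{a}p_{y}^{b}.
\]

\begin{lemma}
\label{decomposition}Suppose there are $g\geq 0$ sites between $B$ and
$B^{\prime}$. Then
\begin{equation}
W(B,B^{\prime})=2\sum_{a,b}\sum_{i,j=1}^{\infty}\mu_{ij}^{ab}\;
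p^{a}(B^{i,+})\,p^{b}\big((B^{\prime})^{j,-}\big),\qquad
|\mu_{ij}^{ab}|\leq\frac{C_{0}}{(g+i+j)^{\beta+2}},  \label{superposition}
\end{equation}
and consequently
\begin{equation}
|W(B,B^{\prime})|\leq C(1+g)^{-\delta}\,(G_{B}+G_{B^{\prime}}).  \label{dominate}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that both intervals are nonempty. For $x<y$, telescoping in both
variables and using (\ref{standard}) gives the absolutely convergent expansion
\[
K^{ab}(x,y)=-\sum_{x^{\prime}\leq x}\ \sum_{y^{\prime}\geq y}
\nabla_{1}\nabla_{2}K^{ab}(x^{\prime}-1,y^{\prime}).
\]
Write $x^{\prime}=\max B-i+1$ and $y^{\prime}=\min B^{\prime}+j-1$. For $x\in B$
and $y\in B^{\prime}$, the conditions $x^{\prime}\leq x$ and $y^{\prime}\geq y$
say that $x\in B^{i,+}$ and $y\in(B^{\prime})^{j,-}$. Since
$y^{\prime}-(x^{\prime}-1)=g+i+j$, we obtain (\ref{superposition}).

All the operators here are diagonal, so we can apply
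$2|st|\leq s^{2}+t^{2}$ to each term. Then (\ref{dominate}) follows from
\[
\sum_{j\geq 1}(g+i+j)^{-\beta-2}\leq C(g+i)^{-2-2\delta}
\leq C(1+g)^{-\delta}\,i^{-2-\delta}.\qedhere
\]
\end{proof}

\subsection{The variance of the entanglement spectrum}

\begin{lemma}
\label{variance}At every cut $c$, the weights in (\ref{Schmidt}) satisfy
\[
\sum_{i}\lambda_{i}\Big(\log\frac{1}{\lambda_{i}}-S_{c}(\Omega)\Big)^{2}
\leq C\gamma^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\phi_{i}=e_{i}\otimes f_{i}\in\HH_{0}$, and apply (\ref{sum rule}) to
$F=\sum_{i}\log(1/\lambda_{i})\,\phi_{i}\phi_{i}^{\ast}$. The variance of $F$ is
the sum to be estimated, and
\begin{equation}
\big\langle[F,[H,F]]\big\rangle=-\sum_{i\neq j}
\Big(\log\frac{\lambda_{i}}{\lambda_{j}}\Big)^{2}
\sqrt{\lambda_{i}\lambda_{j}}\;\langle\phi_{i},H\phi_{j}\rangle.  \label{form}
\end{equation}
The terms of $H$ that split at $c$ contribute nothing to the right side.
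Consider a term $A\otimes B$, and put $A_{ij}=\langle e_{i},Ae_{j}\rangle$ and
$B_{ij}=\langle f_{i},Bf_{j}\rangle$. Since $t^{2}e^{-t/2}\leq 3$ for $t\geq 0$,
its contribution has modulus at most
\[
3\sum_{i,j}(\lambda_{i}+\lambda_{j})|A_{ij}||B_{ij}|
\leq 3\Vert A\Omega\Vert\Vert B\Omega\Vert
+3\Vert A^{\ast}\Omega\Vert\Vert B^{\ast}\Omega\Vert,
\]
by Cauchy--Schwarz.

By (\ref{reduced}) and the locality of heights, the terms that need not split
are the $h_{x}$ with $x\leq c<x+R$, and $W([1,c],[c+1,n])$. Each such $h_{x}$
is a sum of at most $d^{2R}$ tensor products of norm at most $C_{0}$, and so
contributes at most $C$. By (\ref{superposition}) and Lemma \ref{testing}, the
last term contributes at most
\[
C\gamma^{-1}\sum_{i,j\geq 1}(i+j)^{-\beta-2}\sqrt{ij}\leq C\gamma^{-1},
\]
since $\beta>1$. Thus (\ref{form}) is at most $C\gamma^{-1}$, as required.
\end{proof}

\section{An approximate ground state projection without energy truncation}

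In the next proposition there is no hypothesis on the norms of $L$ and $G$.

\begin{proposition}
\label{projection}Let $1\leq m\leq N$ and $r\geq 1$ be integers, let
$\omega\geq 1$, and let $c_{1},\dots,c_{m}$ be cuts within distance $w$ of a cut
$c$. Let $L,G,X_{1},\dots,X_{m}$ be self-adjoint operators on $\HH_{0}$, where
$L\geq 0$, and $L\Psi=0$ for a unit vector $\Psi\in\HH_{0}$. Suppose that

\begin{enumerate}
\item for each $s$, the operators $G$, $L-X_{s}$, and $X_{t}$ for $t\neq s$, split
at $c_{s}$;

\item $\rk_{c_{s}}X_{s}\leq r$ and $\Vert X_{s}\Vert\leq r$ for each $s$;

\item $G\geq 1$, and
$\sum_{s}|\langle\psi,X_{s}\psi\rangle|\leq\langle\psi,G\psi\rangle$ for all
$\psi\in\HH_{0}$;

\item $G\leq\omega\,(L+\Psi\Psi^{\ast})$.
\end{enumerate}
Then there is an operator $\Pi$ on $\HH_{0}$ such that
\begin{eqnarray}
\Vert\Pi-\Psi\Psi^{\ast}\Vert&\leq&7\omega\,e^{-N/(2\sqrt{\omega})},
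\label{error}\\
\rk_{c}\Pi&\leq&d^{\,2w}\,(2Nr)^{C(m+N/m)},  \label{rank}
\end{eqnarray}
where $C$ is an absolute constant.
\end{proposition}

We will use this with $\omega$ of order $m$, so that the exponent in
(\ref{error}) is of order $N/\sqrt{m}$, which is much larger than $N/m$. The
proof occupies the next three subsections.

\subsection{The Birman--Schwinger operator}

Set
\[
Y_{0}=2G,\qquad Y_{s}=-X_{s}\ \ (1\leq s\leq m),\qquad
Y=\sum_{s=0}^{m}Y_{s},\qquad M=L+Y.
\]
By (1), $M$ splits at every $c_{s}$. By (3), we have $G\leq Y\leq 3G$ and
$M\geq G\geq 1$. The operator
\[
\Gamma\equiv M^{-1/2}YM^{-1/2}=1-M^{-1/2}LM^{-1/2}
\]
has spectrum in $[0,1]$, and it fixes $M^{1/2}\Psi$. If $\psi\perp\Psi$, then (4)
gives
\[
\langle\psi,M\psi\rangle\leq(1+3\omega)\langle\psi,L\psi\rangle
\leq 4\omega\langle\psi,L\psi\rangle.
\]
The corresponding vectors $M^{1/2}\psi$ form a subspace of codimension one. By
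the min-max principle, the eigenvalue $1$ of $\Gamma$ is simple and all other
eigenvalues lie in $[0,1-\tau]$, where $\tau=1/(4\omega)$.

With $T_{N}$ the Chebyshev polynomial of degree $N$, let
\[
P(t)=\frac{T_{N}\big(t/(1-\tau)\big)}{T_{N}\big(1/(1-\tau)\big)}
=\sum_{j=0}^{N}P_{j}t^{j}.
\]
Then $P(1)=1$. The denominator is at least
$\frac{1}{2}(1+\tau+\sqrt{2\tau})^{N}\geq\frac{1}{2}e^{N\sqrt{\tau}}$, and so
$|P|\leq 2e^{-N\sqrt{\tau}}$ on $[0,1-\tau]$. The coefficients of $T_{N}$ have
modulus at most $3^{N}$ by the three term recurrence, and
$1-\tau\geq\frac{3}{4}$, so that $|P_{j}|\leq 4^{N}$.

Put $\mu=\langle\Psi,M\Psi\rangle$, which is at most $3\omega$ by (4), and define
\[
\Pi_{0}\equiv\mu\,M^{-1/2}P(\Gamma)M^{-1/2}
=\mu\sum_{j=0}^{N}P_{j}\,(M^{-1}Y)^{j}M^{-1}.
\]
The spectral projection of $\Gamma$ at $1$ is
$\mu^{-1}M^{1/2}\Psi\Psi^{\ast}M^{1/2}$. Since $M\geq 1$, we conclude that
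\begin{equation}
\Vert\Pi_{0}-\Psi\Psi^{\ast}\Vert\leq 6\omega\,e^{-N/(2\sqrt{\omega})}.
\label{first error}
\end{equation}

\subsection{Approximation of resolvents by exponential sums}

For $z=(z_{0},\dots,z_{m})\in\mathbb{C}^{m+1}$ set
$M(z)=M-\sum_{s}z_{s}Y_{s}$. Suppose that $|z_{s}|\leq\frac{1}{12}$ for all $s$.
Then (3) gives
\[
\big|\langle\psi,M(z)\psi\rangle-\langle\psi,M\psi\rangle\big|
\leq\tfrac{1}{4}\langle\psi,M\psi\rangle.
\]
Hence $F(z)\equiv M(z)^{-1}$ exists and has norm at most $2$. Moreover
$\operatorname{Re}\big(e^{i\vartheta}\langle\psi,M(z)\psi\rangle\big)
\geq\frac{1}{4}\Vert\psi\Vert^{2}$ for $|\vartheta|\leq\frac{\pi}{3}$. Thus the
entire function $f(u)=e^{u}\exp(-e^{u}M(z))$ satisfies
\[
\Vert f(u+i\vartheta)\Vert\leq e^{u}\exp(-e^{u}/4)\leq 32e^{-|u|},\qquad
u\in\mathbb{R},\quad|\vartheta|\leq\tfrac{\pi}{3},
\]
and $\int_{\mathbb{R}}f=F(z)$. Shifting the contour shows that
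$\widehat{f}(\xi)=\int f(u)e^{-iu\xi}du$ has norm at most $4e^{-\pi|\xi|/3}$. So
for an integer $t\geq 1$, Poisson summation gives
\[
\Big\Vert\frac{1}{t}\sum_{l\in\mathbb{Z}}f(l/t)-F(z)\Big\Vert
\leq 8\sum_{l\geq 1}e^{-2\pi^{2}lt/3}\leq e^{-t}.
\]
The terms with $|l|>t^{2}$ contribute at most $64e^{-t}$. We take $t=20Nr$, and
obtain
\begin{equation}
\Vert F(z)-\widetilde{F}(z)\Vert\leq 65e^{-20Nr},\qquad
\widetilde{F}(z)\equiv\frac{1}{t}\sum_{|l|\leq t^{2}}
e^{l/t}\exp\big(-e^{l/t}M(z)\big).  \label{quadrature}
\end{equation}
In particular $\Vert\widetilde{F}(z)\Vert\leq 3$. The sum has $J=2t^{2}+1$ terms.

\subsection{Pigeonholing the cuts}

Expand $F(z)=\sum_{\mathbf{j}}F_{\mathbf{j}}z^{\mathbf{j}}$ over multiindices
$\mathbf{j}=(j_{0},\dots,j_{m})$. Setting all the variables equal shows that
$\sum_{|\mathbf{j}|=j}F_{\mathbf{j}}=(M^{-1}Y)^{j}M^{-1}$, and so
\[
\Pi_{0}=\mu\sum_{|\mathbf{j}|\leq N}P_{|\mathbf{j}|}F_{\mathbf{j}}.
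\]

Fix $\mathbf{j}$ with $|\mathbf{j}|\leq N$, and choose $s\in\{1,\dots,m\}$ with
$j_{s}\leq N/m$. Let $z^{\prime}$ and $\mathbf{j}^{\prime}$ be obtained from $z$ and
$\mathbf{j}$ by setting the $s^{th}$ entry equal to zero. By the Neumann series
in $z_{s}$, the operator $F_{\mathbf{j}}$ is the Taylor coefficient of order
$\mathbf{j}^{\prime}$ of
\[
\big(F(z^{\prime})Y_{s}\big)^{j_{s}}F(z^{\prime}).
\]
Let $\widetilde{F}_{\mathbf{j}}$ be the same coefficient of
$\big(\widetilde{F}(z^{\prime})Y_{s}\big)^{j_{s}}\widetilde{F}(z^{\prime})$, and
define
\[
\Pi\equiv\mu\sum_{|\mathbf{j}|\leq N}P_{|\mathbf{j}|}\widetilde{F}_{\mathbf{j}}.
\]

Replacing one factor at a time, and using (2), (\ref{quadrature}) and Cauchy's
estimates, we have
\[
\Vert F_{\mathbf{j}}-\widetilde{F}_{\mathbf{j}}\Vert
\leq 12^{N}(N+1)(3r)^{N}\cdot 65e^{-20Nr}.
\]
There are $\binom{N+m+1}{m+1}\leq 2^{2N+1}$ multiindices in the sum, and
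$N+1\leq 2^{N}$. Therefore
\[
\Vert\Pi-\Pi_{0}\Vert\leq 390\,\omega\,(1152r)^{N}e^{-20Nr}\leq\omega e^{-N},
\]
which together with (\ref{first error}) proves (\ref{error}).

We now estimate the rank. By (1), the operator $M(z^{\prime})$ agrees on $\HH_{0}$
with $A(z^{\prime})\otimes 1+1\otimes B(z^{\prime})$ at the cut $c_{s}$, where $A$
and $B$ are affine functions of $z^{\prime}$. So each of the $J$ terms of
$\widetilde{F}(z^{\prime})$ agrees on $\HH_{0}$ with a tensor product of two entire
functions of $z^{\prime}$. By (2), the operator
$\big(\widetilde{F}(z^{\prime})Y_{s}\big)^{j_{s}}\widetilde{F}(z^{\prime})$ then
agrees on $\HH_{0}$ with a sum of at most $(Jr)^{j_{s}+1}$ such products. By
Leibniz' rule, the coefficient of order $\mathbf{j}^{\prime}$ of each product is a
sum of at most $(N+1)^{m}$ tensor products. Hence
\[
\rk_{c_{s}}\widetilde{F}_{\mathbf{j}}\leq(N+1)^{m}(Jr)^{N/m+1}.
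\]
We move each term to the cut $c$ by (\ref{move}), and sum over at most
$(N+1)^{m+1}$ multiindices, to get
\[
\rk_{c}\Pi\leq d^{\,2w}(N+1)^{2m+1}(Jr)^{N/m+1}.
\]
Since $J\leq 801N^{2}r^{2}$, this proves (\ref{rank}) and completes the proof of
Proposition \ref{projection}. \qed

\section{Proof of Theorem \ref{main}, the general area law}
\label{proof main}

Fix a cut $c$, and set $m_{0}=\lceil C_{\ast}\gamma^{-9}\rceil$. The constant
$C_{\ast}$ will be required below to be sufficiently large, in terms only of the
parameters on which our constants depend. Recall $\delta$ and $\nu$ from
(\ref{delta}).

\subsection{The penalized Hamiltonian}

\begin{lemma}
\label{penalized}Suppose that $m\geq m_{0}$ and $c+(m+1)m^{\nu}\leq n$. Then there
are a unit vector $\Psi\in\HH_{0}$ and an operator $\Pi$ on $\HH_{0}$ such that
\[
\Vert\Psi-\Omega\Vert\leq\tfrac{1}{4},\qquad
\Vert\Pi-\Psi\Psi^{\ast}\Vert\leq\exp\big(-m^{\nu+4/3}\big),\qquad
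\rk_{c}\Pi\leq\exp\big(m^{\nu+7/6}\big).
\]
\end{lemma}

\begin{proof}
All operators in this proof are restricted to $\HH_{0}$. Put $\ell=m^{\nu}$, which
we may assume is at least $R$, and $c_{s}=c+s\ell$ for $0\leq s\leq m+1$. Divide
the chain into the blocks
\[
B_{0}=[1,c_{0}],\qquad B_{s}=(c_{s-1},c_{s}]\ \ (1\leq s\leq m+1),\qquad
B_{m+2}=(c_{m+1},n],
\]
the last of which may be empty, and write $W_{s,t}=W(B_{s},B_{t})$ for $s<t$.

\textbf{Step 1: the retained and discarded terms.} For real $u$ let
$\overline{u}=\max\{-\ell,\min\{u,\ell\}\}$. Then
\begin{equation}
|uv-\overline{u}\,\overline{v}|\leq\ell^{-2}(u^{4}+v^{4}).  \label{clip}
\end{equation}
Indeed, the left side vanishes if $\max\{|u|,|v|\}\leq\ell$, and it is always at
most $|uv|$. For $1\leq s\leq m$, let $\overline{W}_{s,s+1}$ be obtained from
$W_{s,s+1}$ by replacing each height $p_{x}^{a}$ with $\overline{p_{x}^{a}}$. Define
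\begin{eqnarray*}
X_{s}&\equiv&\sum_{x:\ x\leq c_{s}<x+R}h_{x}+\overline{W}_{s,s+1},
\qquad 1\leq s\leq m,\\
Z&\equiv&\sum_{t\geq s+2}W_{s,t}
+\sum_{s=1}^{m}\big(W_{s,s+1}-\overline{W}_{s,s+1}\big),\\
G&\equiv&C_{1}\Big(m+\sum_{s=0}^{m+2}G_{B_{s}}
+\frac{1}{\ell}\sum_{a}\sum_{c_{0}<x\leq c_{m+1}}(p_{x}^{a})^{4}\Big).
\end{eqnarray*}

By (\ref{reduced}), every long range term remaining in $H-Z$ is a function of
the heights in one block or in two adjacent blocks. For $1\leq s\leq m$, the
only one of these that involves heights on both sides of $c_{s}$ is
$\overline{W}_{s,s+1}$. Each term of $G$ involves only one block, and no $h_{x}$
crosses two of the cuts. Thus by the locality of heights,
\begin{equation}
G,\quad H-Z-X_{s},\quad\text{and }X_{t}\text{ for }t\neq s,\quad
\text{split at }c_{s}.  \label{splits}
\end{equation}
We also have $\rk_{c_{s}}X_{s}\leq Rd^{2R}+k\ell$. Since
$\sum_{y}|K^{ab}(x,y)|\leq C$, we have $\Vert X_{s}\Vert\leq C\ell^{3}$. So
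hypothesis (2) of Proposition \ref{projection} holds with an integer
$r\leq C\ell^{3}$.

Nonadjacent blocks have at least $\ell$ sites between them. Hence
(\ref{dominate}) and (\ref{clip}) give
\[
\sum_{t\geq s+2}|W_{s,t}|\leq Cm\ell^{-\delta}\sum_{s}G_{B_{s}},\qquad
\sum_{s=1}^{m}|W_{s,s+1}|\leq C\sum_{s}G_{B_{s}},
\]
\[
\sum_{s=1}^{m}\big|W_{s,s+1}-\overline{W}_{s,s+1}\big|
\leq\frac{C}{\ell^{2}}\sum_{a}\sum_{c_{0}<x\leq c_{m+1}}(p_{x}^{a})^{4}.
\]
The terms $h_{x}$ in $X_{1},\dots,X_{m}$ have total norm at most $C_{0}Rm$. We can
therefore fix $C_{1}\geq 1$ so that hypothesis (3) holds and
\begin{equation}
|Z|\leq m\ell^{-\delta}G\leq m^{-2}G.  \label{Z}
\end{equation}
By (\ref{GB}) and Lemma \ref{testing}, there is $C_{2}\geq 1$ with
\begin{equation}
\langle G\rangle\leq C_{2}\gamma^{-2}m.  \label{mean G}
\end{equation}

\textbf{Step 2: the penalty.} Set
\[
\varepsilon=\frac{\gamma^{3}}{100C_{2}m},\qquad\omega=\frac{3}{\varepsilon},\qquad
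H^{\prime}=H-Z+2\varepsilon G.
\]
If $C_{\ast}$ is large enough, then $\omega\leq m^{4/3}/16$. In particular
$m^{-2}\leq\varepsilon$, and (\ref{Z}) gives
\begin{equation}
H+\varepsilon G\leq H^{\prime}\leq H+3\varepsilon G.  \label{sandwich}
\end{equation}
Let $E^{\prime}$ be the lowest eigenvalue of $H^{\prime}$, and let $\Psi$ be a
corresponding unit eigenvector with $\langle\Omega,\Psi\rangle\geq 0$. Testing
(\ref{sandwich}) on $\Omega$ and using (\ref{mean G}), we get
$E^{\prime}\leq E+\frac{3}{100}\gamma$. Then (\ref{gap}) yields
\[
\gamma\big(1-\langle\Omega,\Psi\rangle^{2}\big)\leq\langle\Psi,(H-E)\Psi\rangle
\leq E^{\prime}-E\leq\tfrac{3}{100}\gamma,
\]
and so $\Vert\Psi-\Omega\Vert^{2}\leq\frac{6}{100}<\frac{1}{16}$.

Since $H^{\prime}\geq H$, all the other eigenvalues of $H^{\prime}$ are at least
$E+\gamma$. Thus $L\equiv H^{\prime}-E^{\prime}$ satisfies
$L\geq\frac{\gamma}{2}(1-\Psi\Psi^{\ast})$. Using (\ref{sandwich}) once more,
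together with $H\geq E$ and $\gamma\leq 1$, we obtain
\[
\varepsilon G\leq H^{\prime}-E\leq L+\gamma\leq 3L+\Psi\Psi^{\ast}.
\]
This gives hypothesis (4), and hypothesis (1) follows from (\ref{splits}).

\textbf{Step 3: the projection.} Apply Proposition \ref{projection} with
$N=m^{\nu+2}$ and $w=m^{\nu+1}$. Since $\omega\leq m^{4/3}/16$, we have
\[
\Vert\Pi-\Psi\Psi^{\ast}\Vert\leq m^{4/3}\exp\big(-2m^{\nu+4/3}\big)
\leq\exp\big(-m^{\nu+4/3}\big).
\]
Since $r\leq Cm^{3\nu}$, we have
$\rk_{c}\Pi\leq\exp(Cm^{\nu+1}\log m)$. This is at most $\exp(m^{\nu+7/6})$ if
$C_{\ast}$ is large enough.
\end{proof}

\subsection{Absorbing the Schmidt rank}

Let $D$ be the least Schmidt rank at $c$ of a vector within distance
$\frac{1}{2}$ of $\Omega$. Let $m$ be the least integer such that
\[
m\geq m_{0}\quad\text{and}\quad\log D\leq m^{\nu+5/4}.
\]
We claim that then
\begin{equation}
\log D\leq m^{\nu+7/6}.  \label{improve}
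\end{equation}

If $c+(m+1)m^{\nu}>n$, then $\log D\leq(m+1)m^{\nu}\log d$, which gives
(\ref{improve}) when $C_{\ast}$ is large. Otherwise let $\Psi$ and $\Pi$ be as in
Lemma \ref{penalized}. The vector $\Psi$ is within distance $\frac{3}{4}$ of a
vector of Schmidt rank $D$, and so its $D$ largest Schmidt weights have sum at
least $\frac{7}{16}$. Hence its leading Schmidt term provides a unit product
vector $\phi\in\HH_{0}$ with
$\sigma\equiv\langle\Psi,\phi\rangle\geq 1/(2\sqrt{D})$. It follows that
\[
\Vert\sigma^{-1}\Pi\phi-\Psi\Vert
\leq 2\exp\Big(\tfrac{1}{2}m^{\nu+5/4}-m^{\nu+4/3}\Big)\leq\tfrac{1}{4}.
\]
Thus $\sigma^{-1}\Pi\phi$ is within distance $\frac{1}{2}$ of $\Omega$, and its
Schmidt rank is at most $\rk_{c}\Pi$. This proves (\ref{improve}).

If $m>m_{0}$, the minimality of $m$ and (\ref{improve}) give
$(m-1)^{\nu+5/4}<m^{\nu+7/6}$, which is false when $C_{\ast}$ is large. So
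$m=m_{0}$, and
\begin{equation}
\log D\leq m_{0}^{\nu+5/4}\leq C\gamma^{-9\nu-12}.  \label{D}
\end{equation}

\subsection{From the median to the mean}

The $D$ largest weights $\lambda_{i}$ of $\Omega$ have sum at least $\frac{3}{4}$.
Those among them that are smaller than $1/(4D)$ have sum at most $\frac{1}{4}$.
Therefore the indices with $\log(1/\lambda_{i})\leq\log(4D)$ carry weight at least
$\frac{1}{2}$. If $S_{c}(\Omega)>\log(4D)$, Lemma \ref{variance} now gives
\[
\tfrac{1}{2}\big(S_{c}(\Omega)-\log(4D)\big)^{2}\leq C\gamma^{-2}.
\]
In every case $S_{c}(\Omega)\leq\log(4D)+C\gamma^{-1}$. In view of (\ref{D}), this
proves Theorem \ref{main} with $\theta=9\nu+12$. \qed

\section{Proof of Theorem \ref{Coulomb} on Coulomb chains}

Order the modes cell by cell. The Jordan--Wigner transformation identifies the
Fock space with $(\mathbb{C}^{d})^{\otimes n}$, where $d=2^{k}$, in a way that
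respects the factorization at every cut. Each $n_{x,a}$ becomes an operator at
the site $x$. Each $h_{x}$ is even in the creation and annihilation operators, and
so it remains supported in $[x,x+R]$.

We take as charges
\[
q_{x}^{1}=\sum_{a=1}^{k}n_{x,a}\ \text{ with }\kappa_{1}=1,\qquad
q_{x}^{a}=n_{x,a}\ \text{ with }\kappa_{a}=0\quad(2\leq a\leq k).
\]
The sectors are then the subspaces with a given number of particles. For a
function $f$ on $\mathbb{R}^{3}$, let $\Delta_{1}f=f$, and for $a\geq 2$ let
$\Delta_{a}f(\mathbf{r})=f(\mathbf{r}+\mathbf{r}_{a}-\mathbf{r}_{1})-f(\mathbf{r})$.
Then
\[
\sum_{a}f(\mathbf{r}_{x,a})\,n_{x,a}
=\sum_{a}\Delta_{a}f(\mathbf{r}_{x,1})\,q_{x}^{a}.
\]
Using this in both variables puts (\ref{electrons}) in the form (\ref{Ham}), with
\[
V^{ab}(x,y)=\tfrac{1}{2}\,\Delta_{a}\Delta_{b}^{\prime}\,
U(\mathbf{r}-\mathbf{r}^{\prime})
\Big|_{\mathbf{r}=x\mathbf{e},\ \mathbf{r}^{\prime}=y\mathbf{e}},
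\]
where $\Delta_{b}^{\prime}$ acts in the variable $\mathbf{r}^{\prime}$.

The reduced kernel $K^{ab}$ involves exactly one difference in each variable. In
the first variable the increment is $\mathbf{e}$ if $a=1$, and
$\mathbf{r}_{a}-\mathbf{r}_{1}$ if $a\geq 2$, and similarly in the second. So, up
to a factor $\pm\frac{1}{2}$, the quantities $K^{ab}(x,y)$ and
$\nabla_{1}\nabla_{2}K^{ab}(x,y)$ are differences of $U$ of orders two and four,
with bounded increments, at the point $(x-y)\mathbf{e}$. By (\ref{U}) they satisfy
(\ref{standard}) with $\beta=\alpha+2>1$, after enlarging $C_{0}$. Theorem
\ref{main} now applies. \qed

\section{Proof of Theorem \ref{sharp} on the optimal decay condition}

We construct a Hamiltonian that is a sum of independent pieces, one for each
scale, with each piece contributing a fixed amount of entropy. In this section
all constants depend only on $\kappa$.

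\subsection{The construction}

Let $L_{j}=2^{\kappa}4^{j}$. Given an integer $J\geq 1$, we label the sites by
$(-L_{J},L_{J}]$, so that $n=2L_{J}$ and the middle cut is at $0$. This relabelling
does not change the span of the conserved moments. Let $q_{x}\in\{0,1\}$ be the
occupation number of the qubit at $x$. Divide the chain into cells
$(2^{\kappa}i,2^{\kappa}(i+1)]$. For $0\leq j<J$ consider the shell
\[
\Lambda_{j}=(-4L_{j},-L_{j}]\cup(L_{j},4L_{j}].
\]
Call a cell of $\Lambda_{j}$ \emph{active} if it lies in
$(-3L_{j},-2L_{j}]\cup(2L_{j},3L_{j}]$. There are $4^{j}$ such cells on each side of
the cut. All other cells of the chain are \emph{frozen}.

In an active cell $\{x_{0},\dots,x_{0}+2^{\kappa}-1\}$, let $\xi_{+}$ be the
configuration in which $x_{0}+i$ is occupied exactly when the binary digit sum
$s(i)$ is even, and let $\xi_{-}$ be the complementary configuration. With $T$ the
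unit shift, we have Prouhet's identity
\[
\sum_{i=0}^{2^{\kappa}-1}(-1)^{s(i)}f(x_{0}+i)
=\prod_{l=0}^{\kappa-1}\big(1-T^{2^{l}}\big)f(x_{0}).
\]
The right side vanishes for polynomials of degree less than $\kappa$, and for
$f(x)=x^{\kappa}$ it equals
$a_{\kappa}\equiv(-1)^{\kappa}\kappa!\,2^{\kappa(\kappa-1)/2}$. So $\xi_{+}$ and
$\xi_{-}$ have the same moments of order less than $\kappa$.

Let $\chi=(\xi_{+}+\xi_{-})/\sqrt{2}$ in an active cell, and let $\chi$ be the empty
configuration in a frozen cell. To each cell we attach the local term
$1-\chi\chi^{\ast}$. It commutes with the conserved moments.

Fix a real $\varphi\in C_{c}^{\infty}(\{1<|t|<4\})$ with $\varphi(t)=t^{\kappa}$ for
$2\leq|t|\leq 3$, and put
\[
\varphi_{j}(x)=\frac{2}{a_{\kappa}}\,2^{-j}L_{j}^{\kappa}\,\varphi(x/L_{j}),\qquad
Z_{j}=\sum_{x}\varphi_{j}(x)q_{x}-z_{j}.
\]
The constant $z_{j}$ is chosen so that $Z_{j}$ has expectation zero in the product of
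the vectors $\chi$. For a small constant $g\in(0,\frac{1}{4}]$ to be chosen below, let
\[
H=\sum_{\text{cells}}(1-\chi\chi^{\ast})+g\sum_{j=0}^{J-1}Z_{j}^{2}.
\]
This has the form (\ref{Ham}) with
$V(x,y)=g\sum_{j}\varphi_{j}(x)\varphi_{j}(y)$. For $i\in\{\kappa,\kappa+1\}$, the
function $\nabla^{i}\varphi_{j}$ is supported in $|x|\leq 5L_{j}$ and is bounded by
$CL_{j}^{\kappa-i-1/2}$. Summing over those $j$ with $10L_{j}\geq|x-y|$ gives
(\ref{standard}) with $\beta=1$, uniformly in $J$.

\subsection{The gap and the entropy}

Apart from the two frozen cells next to the cut, $H$ is the sum of the operators
$H_{j}=H_{j}^{0}+gZ_{j}^{2}$, where $H_{j}^{0}$ is the sum of the cell terms in
$\Lambda_{j}$. These operators act on disjoint sets of sites. Fix $j$, and let $\psi_{00}$
be the product of the vectors $\chi$ over the cells of $\Lambda_{j}$.

Consider the subspace in which the frozen cells of $\Lambda_{j}$ are empty and each
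active cell lies in the span of $\xi_{\pm}$. There $Z_{j}=A+B$, where
\[
A=2^{-j}\sum_{\text{left active cells}}\sigma,\qquad
B=2^{-j}\sum_{\text{right active cells}}\sigma,\qquad\sigma\xi_{\pm}=\pm\xi_{\pm}.
\]
In the state $\psi_{00}$ the operators $\sigma$ are independent symmetric signs. Hence
$A$ and $B$ are independent and symmetric with variance $1$, and their moments are
bounded uniformly in $j$ by Khintchine's inequality. The product vectors
\[
\psi_{st}=A^{s}B^{t}\psi_{00},\qquad s,t\in\{0,1\},
\]
are orthonormal, and they satisfy $H_{j}^{0}\psi_{st}=(s+t)\psi_{st}$ and
$\Vert Z_{j}^{2}\psi_{st}\Vert\leq C$.

Testing on $\psi_{00}$ shows that the lowest eigenvalue $E_{j}$ of $H_{j}$ lies in
$[0,2g]$. Since $H_{j}\geq H_{j}^{0}\geq 1-\psi_{00}\psi_{00}^{\ast}$, all the other
eigenvalues are at least $1$. So $H_{j}$ has a unique ground state $\Omega_{j}$ with gap
$\frac{1}{2}$, and $\Vert\Omega_{j}-\psi_{00}\Vert\leq 2\sqrt{g}$ for a suitable choice of
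phase. It follows that $H$ has a unique ground state $\Omega$ with gap $\frac{1}{2}$,
namely the tensor product of the $\Omega_{j}$ and two empty cells.

Let $m_{st}=\langle\psi_{st},\Omega_{j}\rangle$. The eigenvalue equation gives
\[
(s+t-E_{j})\,m_{st}=-g\langle Z_{j}^{2}\psi_{st},\Omega_{j}\rangle
=-g\langle Z_{j}^{2}\psi_{st},\psi_{00}\rangle+O(g^{3/2}).
\]
The last inner product equals $2$ if $s=t=1$, and it vanishes if $s+t=1$. Thus,
uniformly in $j$,
\[
m_{00}=1+O(\sqrt{g}),\qquad m_{01},m_{10}=O(g^{3/2}),\qquad
m_{11}=-g+O(g^{3/2}).
\]
Fix $g$ so small that $|\det(m_{st})|\geq g/2$ for all $j$.

The matrix $(m_{st})$ is a compression of the coefficient matrix of $\Omega_{j}$ at the
middle cut. So the two largest Schmidt weights of $\Omega_{j}$ satisfy
$\lambda_{1}\lambda_{2}\geq g^{2}/4$, and the entropy of $\Omega_{j}$ is
\[
-\sum_{i}\lambda_{i}\log\lambda_{i}\geq 1-\sum_{i}\lambda_{i}^{2}
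\geq 2\lambda_{1}\lambda_{2}\geq\frac{g^{2}}{2}.
\]
Entropy is additive over tensor products, and so the entropy of $\Omega$ at the middle
cut is at least $Jg^{2}/2$. Since $n=2^{\kappa+1}4^{J}$, this proves Theorem
\ref{sharp}. \qed

\section{Concluding remarks}

As in \cite{Has}, the spectral gap is a hypothesis here, and we do not address the
question of which Coulomb chains are gapped. We have not tried to optimize the
exponent $\theta$.

The conservation law enters the proof in two places. It gives the locality of
heights, and it ensures that each term $h_{x}$ changes only boundedly many heights,
which is the basis of Lemma \ref{testing}. Without a conserved charge the kernel
$1/|x-y|$ has $\beta=1$, and our method says nothing about it. In particular we leave
open the case of the transverse field Ising chain with these couplings.

We have also used that the long range interaction acts on commuting charges, that the
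local dimension is finite, and that the chain has open ends. Electrons in the
continuum and periodic chains are therefore not covered.

\section{Reference list of conditions}

\subsection{Conditions on the Hamiltonian}

\begin{enumerate}
\item The charges $q_{x}^{a}$ commute, and $\Vert q_{x}^{a}\Vert\leq C_{0}$.

\item The terms $h_{x}$ have range $R$ and norm at most $C_{0}$, and they commute with
$\sum_{y}y^{j}q_{y}^{a}$ for $0\leq j<\kappa_{a}$.

\item The single site terms $v_{x}$ commute with the charges.

\item The kernel $V$ is $\beta$-standard if
$\nabla_{1}^{\kappa_{a}}\nabla_{2}^{\kappa_{b}}V^{ab}$ obeys the bounds in
(\ref{standard}).
\end{enumerate}

\subsection{Conditions on the state}

\begin{enumerate}
\item The vector $\Omega$ lies in a joint eigenspace $\HH_{0}$ of the conserved moments.

\item It is a ground state with gap $\gamma$ in $\HH_{0}$ if $H\Omega=E\Omega$ and
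$H-E\geq\gamma(1-\Omega\Omega^{\ast})$ on $\HH_{0}$.
\end{enumerate}

\end{document}
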